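\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Disconnected Spaces of K\"ahler Metrics with Positive Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every dimension $n\geq 3$ we construct a rational projective manifold on which the space of K\"ahler metrics with positive holomorphic sectional curvature is disconnected. It carries two such metrics with the property that every path of K\"ahler metrics between them passes through a metric of negative total scalar curvature. Its space of K\"ahler metrics with positive scalar curvature is therefore disconnected too. On a projective toric manifold, by contrast, we show that positivity of the holomorphic sectional curvature is a convex condition on the symplectic potential. The torus invariant metrics satisfying it thus form a path-connected space, which extends a theorem of Yang and Zheng on Hirzebruch manifolds.
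\end{abstract}

\section{Introduction}
\label{sec:intro}

A curvature positivity condition singles out an open set of K\"ahler metrics on a compact complex manifold, and one would like to know whether this set is connected. For positive Ricci curvature it always is, by Yau's solution of the Calabi conjecture. For positive bisectional curvature it always is, by the work of Chen and Tian on the K\"ahler--Ricci flow~\cite{CT}.

Positive holomorphic sectional curvature, written $H>0$, is less well understood. It implies positive scalar curvature~\cite{Ber}, but Hitchin's metrics on Hirzebruch surfaces~\cite{Hit} show that it does not force the manifold to be Fano. Yang and Zheng~\cite{YZ} proposed to study the space of all K\"ahler metrics with $H>0$ on a given manifold. They asked whether it is path-connected for the Hirzebruch manifolds $\PP(\mathcal{O}\oplus\mathcal{O}(\ell))\to\PP^{n-1}$, and proved that its $U(n)$-invariant part is. Many more examples are now available: Zhang~\cite{Zha} found metrics with $H>0$ on all projective toric manifolds and on their iterated blow-ups at points. For the weaker condition of positive scalar curvature, Sha~\cite{Sha} proved that the metrics in any \emph{fixed} K\"ahler class form an empty or contractible space. As far as I know it has remained open, for either condition, whether the space of all such metrics on a compact complex manifold must be connected.

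We show that the answer is no, for both conditions and in every dimension $n\geq3$ (Theorem~\ref{th:main}). We construct a rational projective manifold $X$ containing two curves $C_1$ and $C_2$. It has one metric with $H>0$ in which $C_1$ has the larger area, and another in which $C_2$ does. On the other hand, every K\"ahler metric giving the two curves equal area has negative total scalar curvature. The sign of the total scalar curvature was recently used by Sha and Wang~\cite{SW} to obstruct the existence of K\"ahler metrics of positive scalar curvature on certain uniruled manifolds. Here it separates two regions of the K\"ahler cone in which positively curved metrics do exist.

The manifold $X$ has an action of $(\C^*)^{n-1}$ and an invariant pencil with three special members. These can be made to collide in two different ways, each giving a smooth toric limit, and the two metrics come from the two limits. Obtaining $H>0$ from a toric degeneration is the method of~\cite{Zha}. The main work is to choose the special members so that the whole K\"ahler cone of $X$ can be controlled. General theories of polarizations and deformations of varieties with such an action are given in~\cite{IS} and~\cite{IV}. We use their ideas, but derive what we need directly from toric geometry.

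Our examples are not Hirzebruch manifolds, and for those the question of Yang and Zheng remains open in the absence of symmetry. We do, however, extend their positive result from $U(n)$-invariant metrics to torus invariant ones, on every projective toric manifold (Theorem~\ref{th:toric}).

Toric background is collected in \S\ref{sec:toric}, and the curvature of toric metrics is treated in \S\ref{sec:curv}. We build $X$ in \S\ref{sec:X} and its two metrics in \S\ref{sec:deg}. In \S\ref{sec:cone} we attach polytopes to an arbitrary K\"ahler class on $X$, and in \S\ref{sec:total} we use them to estimate its total scalar curvature.

\section{Preliminaries on toric varieties}
\label{sec:toric}

Our reference for fans and polytopes is~\cite{CLS}. A ray of a fan is identified with its primitive generator $\rho$, which is a linear function on $\R^n$ with integer coefficients. The corresponding divisor is $D_\rho$. A cone is \emph{smooth} if its generators are part of a lattice basis.

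Let $Y$ be a smooth complete toric variety, and let $\al=\sum\la_\rho D_\rho$ with $\la_\rho\in\R$. The class of $\al$ is K\"ahler if and only if it is positive on every invariant curve. This holds if and only if the polytope
$$
P(\al)=\{\rho+\la_\rho\geq0\ \text{ for all }\rho\}
$$
has these inequalities as its facets and the fan of $Y$ as its normal fan. In that case \emph{rays that span a cone attain their minima on $P(\al)$ at a common point}. The degree of $\al$ on an invariant curve is the lattice length of the corresponding edge, and
\begin{equation}\label{eq:c1toric}
c_1(Y)\cdot\al^{n-1}=(n-1)!\,|\partial P(\al)| .
\end{equation}
Here $|\partial P|$ is the sum of the volumes of the facets, each measured so that the integer lattice parallel to it has covolume one.

By a \emph{standard resolution} of a simplicial fan we mean the outcome of the usual algorithm~\cite[\S11.1]{CLS}. As long as some cone $\langle\rho_1,\dots,\rho_r\rangle$ is not smooth, one makes a star subdivision at a nonzero primitive lattice point
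\begin{equation}\label{eq:star}
c_1\rho_1+\dots+c_r\rho_r,\qquad 0\leq c_j<1 .
\end{equation}
The algorithm preserves projectivity and never subdivides a smooth cone.

We also need the description of invariant metrics due to Guillemin~\cite{Gui} and Abreu~\cite{Abr1,Abr2}; see also~\cite{Don}. Let $\om$ be a K\"ahler form on $Y$ invariant under the compact torus $T^n$. In logarithmic coordinates $t+\sqrt{-1}\,\theta$ on the open orbit, $\om=2\sqrt{-1}\,\partial\bar\partial F$ with $F=F(t)$ convex. The gradient of $F$ maps onto the interior of a polytope $P=\{l_\rho\geq0\}$, where $l_\rho=\rho+\la_\rho$. Up to translation, $P$ is determined by $[\om]$. The Legendre transform $u$ of $F$ is the \emph{symplectic potential} of $\om$.

The functions $u$ that occur are exactly those of the form
\begin{equation}\label{eq:potential}
u=u_P+f,\qquad u_P=\frac12\sum_\rho l_\rho\log l_\rho,\qquad f\in C^\infty(P),
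\end{equation}
whose restriction to the interior of each face, including $P$ itself, has positive definite Hessian. They form a convex set containing $u_P$, the potential of the \emph{canonical metric}. A smooth family of data $(\la_\rho,f)$ gives a smooth family of K\"ahler forms on $Y$.

\section{Holomorphic sectional curvature of toric metrics}
\label{sec:curv}

We express $H$ in terms of $u$, by the change of variables used for the scalar curvature in~\cite{Abr1}. For $U(n)$-invariant metrics such formulas appear in~\cite{Wan}.

Write $F_j$ and $u_j$ for the $j$th derivatives, viewed as symmetric multilinear forms and extended complex linearly. In the direction $v\in\C^n$, the usual formula for the curvature of a K\"ahler metric gives
$$
2H(v)\,F_2(v,\bar v)^2=-F_4(v,v,\bar v,\bar v)+|F_3(v,v,\cdot)|^2 ,
$$
where covectors are measured with the inverse of the Hessian. Let $\xi$ be the image of $v$ under the Hessian matrix of $F$. The Hessians of $F$ and $u$ are inverse to each other, and differentiating this relation gives
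\begin{align*}
F_2(v,\bar v)&=u_2(\xi,\bar\xi),\qquad |F_3(v,v,\cdot)|^2=|u_3(\xi,\xi,\cdot)|^2,\\
F_4(v,v,\bar v,\bar v)&=-u_4(\xi,\xi,\bar\xi,\bar\xi)+|u_3(\xi,\xi,\cdot)|^2+2|u_3(\xi,\bar\xi,\cdot)|^2 .
\end{align*}
Hence $2H\,u_2(\xi,\bar\xi)^2=u_4(\xi,\xi,\bar\xi,\bar\xi)-2|u_3(\xi,\bar\xi,\cdot)|^2$. The covector $u_3(\xi,\bar\xi,\cdot)$ is real, so completing a square gives
\begin{equation}\label{eq:H}
2H\,u_2(\xi,\bar\xi)^2=\min_{w\in\R^n}\Big(u_4(\xi,\xi,\bar\xi,\bar\xi)+4u_3(\xi,\bar\xi,w)+2u_2(w,w)\Big).
\end{equation}

At a fixed point and for fixed $\xi$, the right side of (\ref{eq:H}) is a minimum of linear functions of $u$, so it is concave in $u$. The function $u_2(\xi,\bar\xi)^2$ is convex in $u$. For each $\kappa>0$, the condition $H\geq\kappa$ on the open orbit is therefore convex in $u$. By density it is equivalent to $H\geq\kappa$ on $Y$.

Formula (\ref{eq:H}) also gives a short proof of Zhang's theorem~\cite{Zha} that canonical metrics have $H>0$. For $u=u_P$ the expression being minimized is
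$$
B(w)=\sum_\rho\frac1{l_\rho}\Big(\frac{|\rho(\xi)|^2}{l_\rho}-\rho(w)\Big)^2 .
$$
Since the fan is complete, there are numbers $b_\rho\geq1$ with $\sum b_\rho\rho=0$. By the Cauchy--Schwarz inequality,
$$
4u_2(\xi,\bar\xi)^2\leq\Big(\sum_\rho b_\rho\Big(\frac{|\rho(\xi)|^2}{l_\rho}-\rho(w)\Big)\Big)^2\leq B(w)\sum_\rho b_\rho^2\,l_\rho .
$$
Thus $H\geq2/\max_P\sum b_\rho^2l_\rho>0$ on all of $Y$.

It follows that a segment of potentials joins any invariant metric with $H>0$ to the canonical metric of its class, through metrics with $H>0$. Canonical metrics of different classes are joined by varying the $\la_\rho$ linearly. Finally, every compact $n$-torus in the connected linear algebraic group $\mathrm{Aut}^0(Y)$ is conjugate to $T^n$. We have obtained the following.

\begin{theorem}\label{th:toric}
Let $Y$ be a projective toric manifold of dimension $n$.
\begin{description}
\item[(i)] In each K\"ahler class, the symplectic potentials of the $T^n$-invariant metrics with $H>0$ form a nonempty convex set.
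\item[(ii)] The space of all $T^n$-invariant K\"ahler metrics with $H>0$ is path-connected. All K\"ahler metrics with $H>0$ that admit an $n$-torus of holomorphic isometries lie in one path component of the space of K\"ahler metrics with $H>0$.
\end{description}
\end{theorem}

\section{Construction of the manifold}
\label{sec:X}

Fix $n\geq3$ and put
$$
d=n-1,\qquad k=16d^2,\qquad m=10k,\qquad \ep=1/m .
$$
We use coordinates $(x,y)\in\R^d\times\R$, with $e_1,\dots,e_d$ the standard basis of $\R^d$, and write
$$
p_1=x_1,\qquad p_2=x_2+\dots+x_d,\qquad \si=p_1+p_2 .
$$
The following linear functions will occur as rays, for $i=1,2$:
\begin{gather*}
A_i=p_i-m\si,\qquad E=my-\si,\qquad G_i=my-\si-p_i,\\
R=-\si-y,\qquad L=k\si-p_2-k^2y .
\end{gather*}

\medskip\noindent{\bf The fibre $V$.}
In the $(p_1,p_2)$-plane consider the cyclic list
\begin{equation}\label{eq:list}
p_1,\ \ p_1-\si,\ \dots,\ p_1-m\si,\ \ -\si,\ \ p_2-m\si,\ \dots,\ p_2-\si,\ \ p_2 .
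\end{equation}
It winds once around the origin, and consecutive terms form lattice bases. Let $\bar\De$ be a polygon with these inward normals, whose edges with normals $p_1,p_2$ meet at the origin. Its other edges form a chain from the $p_2$-axis to the $p_1$-axis. Along this chain $p_1$ is non-decreasing, $p_2$ is non-increasing, and the edge with normal $A_1$ comes before the edge with normal $A_2$.

The polytope
$$
\De=\{x\in\R^d_{\geq0}:\ (p_1,p_2)\in\bar\De\}
$$
has a smooth normal fan $\Sigma$, which does not depend on $\bar\De$. Indeed, a vertex with $p_2>0$ has just one nonzero coordinate among $x_2,\dots,x_d$. Its normals are the other $d-2$ of these coordinates together with two consecutive terms of (\ref{eq:list}). At the two vertices with $p_2=0$ the normals are $\pm x_1,x_2,\dots,x_d$. Conversely, every polytope with normal fan $\Sigma$ is a translate of such a $\De$.

We call the vertices other than $0$, and the rays other than $x_1,\dots,x_d$, \emph{outer}. Let $V$ be the toric manifold of $\Sigma$ and let $\C^d\subset V$ be the chart of the vertex $0$. Put
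$$
Z=V\setminus\C^d,\qquad U=V\setminus\{0\}.
$$
Thus $Z$ is the union of the outer divisors, and $U\supset Z$ is the union of the charts of the outer vertices.

\medskip\noindent{\bf Two surgeries.}
Let $i\in\{1,2\}$. Call a pair $(s,r)$ \emph{admissible of type $i$} for $\De$ if $0<s<r$, if $\si>s$ at every outer vertex, and if the line $p_i=r$ crosses the interior of the edge of $\bar\De$ with normal $A_i$. For such a pair set
\begin{equation}\label{eq:chi}
\chi=\ep\max(0,\ \si-s,\ \si+p_i-s-r).
\end{equation}
Then $0\leq\chi\leq2\ep\si$ on $\De$. The domains of linearity of $\chi$ are
$$
\{\si\leq s\},\qquad \{\si\geq s,\ p_i\leq r\},\qquad \{p_i\geq r\}.
$$
The hyperplanes $\si=s$ and $p_i=r$ are disjoint in $\De$ and contain no vertex, and they always separate the vertices in the same way. So for large $h$ the polytope
\begin{equation}\label{eq:model}
\{x\in\De,\ \chi(x)\leq y\leq h\}
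\end{equation}
is simple, and its normal fan depends only on $i$. Its lower facets have normals $y$, $E$ and $G_i$.

Fix a standard resolution of this fan, and let $N_i$ be the resulting projective toric manifold. It maps to $\PP^1$ by the character $z$ corresponding to the last coordinate. Since smooth cones survive the resolution, $N_i$ has the following properties.
\begin{description}
\item[(N1)] It contains $(V\times\PP^1)\setminus(Z\times\{0\})$ as an open set. The complement $Z_i$ is a compact subset of the fibre over $0$.
\item[(N2)] The maximal cones containing $y$ are spanned by $y$ and any $d$ of the functions $x_1,\dots,x_d,E$. In particular $D_y\cong\PP^d$. We let $C_i\subset Z_i$ be the line in $D_y$ given by the cone $\langle y,E,x_3,\dots,x_d\rangle$.
\item[(N3)] The rays $G_i$ and $A_i$ span a cone.
\end{description}
For (N3), the two facets of (\ref{eq:model}) meet by admissibility. The cone is smooth because the $2\times2$ minors of the coefficients of $G_i$ and $A_i$ include the coprime numbers $\pm(m+1)$ and $\pm m^2$. Note also that $C_i$ corresponds to the edge of (\ref{eq:model}) from $(se_1,0)$ to $(se_2,0)$, which has lattice length $s$.

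Suppose that a compact complex manifold contains an open set $U\times\C$, with coordinates $(w,z)$, and let $a\in\C$. Using (N1) and the coordinate $z-a$, we can remove $Z\times\{a\}$ and glue in $Z_i$. The result is again a compact complex manifold. We call this a \emph{surgery of type $i$ at $a$}.

Consider a change of coordinates near $Z\times\{0\}$ of the form
\begin{equation}\label{eq:gauge}
(w,z)\mapsto g(z)\cdot(w,z),
\end{equation}
where $g$ is a holomorphic map from a disc to the torus $(\C^*)^{d+1}$. This torus acts on $N_i$, and the inverse of (\ref{eq:gauge}) has the same form. So (\ref{eq:gauge}) extends to a biholomorphism between neighbourhoods of $Z_i$, preserving $C_i$. Such changes of coordinates therefore do not affect the surgery.

\medskip\noindent{\bf Two polytopes.}
For $j=1,2$ define $(a_1,a_2)$ by $a_j=1-2\ep$ and $a_{3-j}=2\ep$, and consider the quadrilateral
$$
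p_1,p_2\geq0,\qquad \si\leq1+\ep(p_1-a_1),\qquad \si\leq1+\ep(p_2-a_2).
$$
Its two outer edges have normals $A_1,A_2$, and $1-\ep<\si\leq1$ on both. On the edge with normal $A_i$ the function $p_i$ ranges over $[0,a_i]$. Truncate the three outer corners very slightly, so as to create the remaining edges of (\ref{eq:list}). Let $\De_j\subset\R^d$ be the corresponding polytope. For $\De_j$,
\begin{itemize}
\item the pair $(1-4\ep,\,1-3\ep)$ is admissible of type $j$;
\item the pair $(\ep/2,\,\ep)$ is admissible of type $3-j$.
\end{itemize}
Denote the corresponding functions (\ref{eq:chi}) by $\chi_j^+$ and $\chi_j^-$ respectively.

\medskip\noindent{\bf The toric manifold $W$.}
Let
$$
\varphi=\min\Big(1+5\ep-\si,\ \ \frac{k\si-p_2-\ep}{k^2}\Big).
$$
Where $\si\geq\ep/2$ in $\De_j$, the second entry is at least $(k-3)\si/k^2$. This exceeds $9.5\,\ep\si$, because $k\geq64$. The first entry is at least $5\ep$ on $\De_j$, and at most $9\ep$ where $\si\geq1-4\ep$. Hence, on $\De_j$:
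\begin{description}
\item[(a)] $\varphi$ has the sign of $k\si-p_2-\ep$, and its zero set lies in $\{\si<\ep/2\}$;
\item[(b)] $\varphi>4\ep\si$ where $\si\geq\ep/2$;
\item[(c)] the first entry is strictly the smaller one where $\si\geq1-4\ep$.
\end{description}

It follows that the polytope
\begin{equation}\label{eq:Wpoly}
\{x\in\De_j,\ 0\leq y\leq\varphi(x)\}
\end{equation}
is simple, with the following vertices. Over each coordinate axis there is one on the facets with normals $y,L$, and one on the facets with normals $R,L$. Over each outer vertex $v$ there are $(v,0)$ and $(v,\varphi(v))$. In particular the normal fan is the same for $j=1$ and $j=2$. Fix a standard resolution of it, and let $W$ be the resulting projective toric manifold. Then:
\begin{description}
\item[(W1)] If $\tau$ is the cone of an outer vertex, then $\langle\tau,y\rangle$ and $\langle\tau,R\rangle$ are cones.
\item[(W2)] $\langle y,L\rangle$ and $\langle R,L\rangle$ are cones.
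\item[(W3)] Every ray other than $y$ has $y$-coefficient at most $0$.
\end{description}
The cones in (W1) are clearly smooth. The first cone in (W2) is smooth because $k$ and $k-1$ are coprime, and the second because its $(x_1,x_2)$-minor is $1$. Property (W3) holds before the resolution. It persists because a point (\ref{eq:star}) then has an integer $y$-coefficient smaller than $1$.

By (W1), $W$ contains a bundle over $\PP^1$ with fibre $U$. The bundle is the union of two charts $U\times\C$, with coordinates
$$
(w,z)\qquad\text{and}\qquad (w',z')=(\gamma(z)\cdot w,\ 1/z),
$$
where $\gamma$ is a one-parameter subgroup of $(\C^*)^d$.

By (W3), the character $z^{-1}$ pairs to $-1$ with the ray $y$ and non-negatively with every other ray. In other words it is a root of $W$. By Demazure's theorem~\cite{Dem}, the translations $(w,z)\mapsto(w,z+a)$ extend to automorphisms of $W$. The dilations of $z$ extend as well, since they belong to the torus.

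\begin{definition}\label{def:X}
The manifold $X$ is obtained from $W$ by a surgery of type $1$ at $z=1$ and a surgery of type $2$ at $z=-1$. We denote by $C_1,C_2\subset X$ the curves given by {\rm(N2)}.
\end{definition}

The affine group of $\C$ is doubly transitive. So any two distinct points of $\C$, used in place of $1$ and $-1$, give the same triple $(X,C_1,C_2)$ up to isomorphism.

\section{Two toric degenerations}
\label{sec:deg}

Fix $j\in\{1,2\}$. For $t$ in a small disc, let $X_t$ be obtained from $W$ by a surgery of type $3-j$ at $z=0$ in the first chart, and a surgery of type $j$ at $z'=t$ in the second. In the coordinates $(w',z'-t,t)$ the second surgery does not depend on $t$. Hence the $X_t$ are the fibres of a proper holomorphic submersion, in which the curves $C_1$ and $C_2$ move continuously.

For $t\neq0$, the passage from $(w,z-1/t)$ to $(w',z'-t)$ has the form (\ref{eq:gauge}). The second surgery is then a surgery at $z=1/t$ in the first chart, and so
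$$
(X_t,C_1,C_2)\cong(X,C_1,C_2)\qquad\text{for }t\neq0 .
$$

The fibre $X_0$ is toric, and we must check that it is projective. Consider the convex polytope
$$
\Pi_j=\{x\in\De_j,\ \ \chi_j^-(x)\leq y\leq\varphi(x)-\chi_j^+(x)\}.
$$
It agrees with (\ref{eq:Wpoly}) where $\si\leq\ep/2$. Where $\si\geq\ep/2$ its lower and upper boundaries are disjoint, by (b) and the bound $\chi_j^\pm\leq2\ep\si$. By (c), we have $\varphi=1+5\ep-\si$ near the support of $\chi_j^+$.

Consequently the normal fan of $\Pi_j$ arises from that of (\ref{eq:Wpoly}) by two replacements. The cones $\langle\tau,y\rangle$ are replaced by the cones of the lower vertices, other than the origin, of the model (\ref{eq:model}) of type $3-j$. The cones $\langle\tau,R\rangle$ are replaced by the corresponding cones of the model of type $j$, with $R$ substituted for $y$. These replacements are the two surgeries, performed before any resolution.

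The maximal cones now fall into three groups: those coming from each of the two models, and those left from (\ref{eq:Wpoly}). A cone shared by two groups is a face of one of the smooth cones in (W1). The three chosen sequences of star subdivisions can therefore be carried out independently, and together they produce the fan of $X_0$.

Thus $X_0$ is projective, and $\Pi_j$ defines a nef class on it. This class has degree $1-4\ep$ on $C_j$ and degree $\ep/2$ on $C_{3-j}$. Choose a nearby K\"ahler class. By \S\ref{sec:curv} it contains a metric with $H>0$, and in this metric $C_j$ has larger area than $C_{3-j}$.

By the stability theorem of Kodaira and Spencer~\cite{KS}, any K\"ahler metric on $X_0$ extends to a smooth family of K\"ahler metrics on the nearby fibres $X_t$. Both $H>0$ and the inequality of areas persist for small $t$. In particular $X$ is K\"ahler. Being bimeromorphic to $W$, it is projective by Moishezon's theorem~\cite{Moi}, and rational. This proves the following.

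\begin{proposition}\label{prop:metrics}
The manifold $X$ is projective and rational. It carries K\"ahler metrics $\om_1,\om_2$ with $H>0$ such that
$$
\int_{C_1}\om_1>\int_{C_2}\om_1,\qquad \int_{C_1}\om_2<\int_{C_2}\om_2 .
$$
\end{proposition}

\section{The polytopes of a K\"ahler class}
\label{sec:cone}

Let $\al$ be an arbitrary K\"ahler class on $X$. We first represent it by a convenient divisor.

For a ray $\rho$ of $W$, let $D_\rho$ also denote the strict transform in $X$. For a ray $\rho$ of $N_i$ with positive $y$-coefficient, let $D^i_\rho\subset X$ be the corresponding prime divisor. Thus $D^1_y$ and $D^2_y$ are the closures of $(\C^*)^d\times\{1\}$ and $(\C^*)^d\times\{-1\}$, while the other $D^i_\rho$ lie in $Z_i$.

The complement of all these divisors is $(\C^*)^d\times(\C\setminus\{0,1,-1\})$, which has trivial Picard group. Since $X$ is rational, they span $H^2(X,\R)$, and we may write
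$$
\al=\sum_\rho\la_\rho D_\rho+\sum_{i,\rho}\la^i_\rho D^i_\rho .
$$
Adding real multiples of the divisors of $z-1$, $z+1$, $z$ and $w_1,\dots,w_d$, we arrange that
$$
\la^1_y=\la^2_y=\la_y=\la_{x_1}=\dots=\la_{x_d}=0 .
$$
For a large number $h$, define toric divisors
\begin{align*}
\al_W&=\sum_\rho\la_\rho D_\rho&&\text{on }W,\\
\al_0&=\sum_{\rho\in\Sigma}\la_\rho D_\rho+hD_{-y}&&\text{on }V\times\PP^1,\\
\al_i&=\sum_{\rho\in\Sigma}\la_\rho D_\rho+hD_{-y}+\sum_\rho\la^i_\rho D_\rho&&\text{on }N_i .
\end{align*}
As divisors, $\al=\al_W$ away from $Z_1\cup Z_2$, and $\al=\al_i$ near $Z_i$. Also $\al_W=\al_0$ near $Z\times\{\pm1\}$, under the identifications used in the surgeries. Put
$$
s_i=\al\cdot C_i>0 .
$$

\medskip\noindent{\bf The classes $\al_i$ are K\"ahler.}
An invariant curve in the fibre of $N_i$ over $0$ either lies in $Z_i\subset X$, or is a line in $D_y\cong\PP^d$ and hence homologous to $C_i$. In both cases $\al_i$ is positive on it. An invariant curve in the fibre over $\infty$ specializes to a nonzero effective sum of these. The remaining invariant curves are sections over $\PP^1$, and $\al_i$ is positive on them when $h$ is large.

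Hence $\al_i$ is K\"ahler. Its restriction to $V$ defines a polytope $\De$ as in \S\ref{sec:X}, which is the same for $i=1$ and $i=2$. We have $P(\al_0)=\De\times[0,h]$ and
$$
Q_i:=P(\al_i)=\{x\in\De,\ \chi_i(x)\leq y\leq h\},
$$
where $\chi_i\geq0$ is convex and piecewise linear, though not necessarily of the form (\ref{eq:chi}). By (N2), the facet $y=0$ of $Q_i$ is the simplex $\{x\geq0,\ \si\leq s_i\}$, and the minimum of $E$ on $Q_i$ is $-s_i$.

\medskip\noindent{\bf Locality of the surgeries.}
Choose a smooth toric variety dominating both $N_i$ and $V\times\PP^1$, and isomorphic to them over their common open set. Gluing these in gives a manifold $\hat X$ that dominates $X$ and $W$. After pulling back to $\hat X$,
$$
\al-\al_W=\Gamma_1+\Gamma_2,\qquad c_1(X)-c_1(W)=\Theta_1+\Theta_2 ,
$$
where the divisors $\Gamma_i$ and $\Theta_i$ are supported over $Z_i$. On the toric model, the same divisors represent $\al_i-\al_0$ and $c_1(N_i)-c_1(V\times\PP^1)$.

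An intersection number involving $\Gamma_i$ or $\Theta_i$ is computed on the locus over $Z_i$, so it is the same in $\hat X$ as in the model. The two loci are disjoint. Expanding the products therefore gives
\begin{equation}\label{eq:local}
c_1(X)\cdot\al^d=c_1(W)\cdot\al_W^d+\sum_{i=1}^2\big(c_1(N_i)\cdot\al_i^d-c_1(V\times\PP^1)\cdot\al_0^d\big).
\end{equation}

The same reasoning applies to curves. For an outer vertex $v$ of $\De$, let $S_v\subset W$ be the section over $\PP^1$ through the corresponding fixed point of $U$. Let $S_v'\subset X$ be its strict transform. The corresponding section has degree $h$ in $V\times\PP^1$ and degree $h-\chi_i(v)$ in $N_i$. Therefore
\begin{equation}\label{eq:section}
\al_W\cdot S_v-\chi_1(v)-\chi_2(v)=\al\cdot S_v'>0 .
\end{equation}
The other invariant curves of $W$ miss $Z\times\{\pm1\}$, so they are curves in $X$ of the same degree. It follows that $\al_W$ is K\"ahler too. Put
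$$
P=P(\al_W)\subset\De\times[0,\infty),\qquad M=\max_\De\si,\qquad \eta=M/k .
$$
We now read off the constraints imposed by the cones in (W1), (W2) and (N3).

\medskip\noindent{\bf Heights.}
By (W2), $L$ attains its minimum on $P$ at a point with $y=0$. At that point $L=k\si-p_2\geq0$. So $k^2y\leq k\si-p_2\leq kM$ throughout $P$, that is, $y\leq\eta$.

By (W1), the edge of $P$ over an outer vertex $v$ joins $(v,0)$ to $(v,\la_R-\si(v))$. Its length is $\al_W\cdot S_v$, so (\ref{eq:section}) gives
$$
0\leq\chi_1(v)+\chi_2(v)<\la_R-\si(v)\leq\eta .
$$
Since $\chi_i$ is convex and vanishes at $0$, it follows that $\chi_i<\eta$ on $\De$. Taking $v$ with $\si(v)=M$ gives $\la_R>M$. Hence $\si(v)>M-\eta$ for every outer vertex $v$. As $\De$ has an outer vertex on each coordinate axis, it contains the simplex $\{x\geq0,\ \si\leq M-\eta\}$.

\medskip\noindent{\bf The top of $P$.}
By (W2), some point $(x^*,y^*)\in P$ minimizes both $R$ and $L$. Let $(x,y)$ be a point of $P$ at which $y$ is maximal, so that $y\geq y^*$. The inequality $R(x,y)\geq R(x^*,y^*)$ gives $\si(x)\leq\si(x^*)$. The inequality $L(x,y)\geq L(x^*,y^*)$ gives
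$$
k\big(\si(x^*)-\si(x)\big)\leq p_2(x^*)-p_2(x)\leq M .
$$
Thus $\si$ varies by at most $\eta$ on the top face of $P$.

\medskip\noindent{\bf The two simplices.}
By (N3), some point $(x^{(i)},y^{(i)})\in Q_i$ minimizes both $G_i$ and $A_i$. In particular $x^{(i)}$ lies on the facet of $\De$ with normal $A_i$. We compare this point with $(s_ie_i,0)\in Q_i$. Using $G_i=E-p_i$, we get
$$
-2s_i=G_i(s_ie_i,0)\geq E(x^{(i)},y^{(i)})-p_i(x^{(i)})\geq-s_i-p_i(x^{(i)}).
$$
So $s_i\leq p_i(x^{(i)})$. The order of the edges of $\bar\De$ gives $p_1(x^{(1)})\leq p_1(x^{(2)})$, and therefore
$$
s_1+s_2\leq p_1(x^{(2)})+p_2(x^{(2)})\leq M .
$$

We collect these conclusions.

\begin{proposition}\label{prop:cone}
For every K\"ahler class $\al$ on $X$, the classes $\al_W,\al_0,\al_1,\al_2$ are K\"ahler and satisfy {\rm(\ref{eq:local})}. Moreover:
\begin{description}
\item[(i)] $P\subset\De\times[0,\eta]$, and $0\leq\chi_i<\eta$ on $\De$;
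\item[(ii)] $d!\,\Vol(\De)\geq(M-\eta)^d$;
\item[(iii)] $\si$ varies by at most $\eta$ on the face of $P$ where $y$ is maximal;
\item[(iv)] $s_1+s_2\leq M$.
\end{description}
\end{proposition}

\section{Total scalar curvature and disconnectedness}
\label{sec:total}

We keep the notation of \S\ref{sec:cone}, and put
$$
\beta=\frac{\eta M^{d-1}}{(d-1)!}=\frac dk\cdot\frac{M^d}{d!}.
$$

Consider any polytope contained in $\De\times[0,\eta]$. We claim that its facets with normal different from $\pm y$ have total lattice volume at most $2d\beta$. The primitive normal of such a facet has a nonzero $x_j$-coefficient $\nu$, for some $j$. Projection along $e_j$ multiplies the lattice volume of the facet by $|\nu|\geq1$. For fixed $j$, these projections cover almost every point at most twice, by convexity. They lie in the product of $[0,\eta]$ with a standard $(d-1)$-simplex of size $M$, and this product has volume $\beta$. Summing over $j$ proves the claim.

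We apply the claim first to $P$. The facet $y=0$ has volume at most $\Vol(\De)$. By Proposition~\ref{prop:cone}(iii), a facet with normal $-y$, if there is one, has volume at most $\beta$. Hence
\begin{equation}\label{eq:boundP}
|\partial P|\leq\Vol(\De)+(2d+1)\beta .
\end{equation}

Next we compare $Q_i$ with the prism $\De\times[0,h]$. They have the same top facet, and each vertical facet of $Q_i$ is contained in the corresponding facet of the prism. The facet $y=0$ of $Q_i$ has volume $s_i^d/d!$. By Proposition~\ref{prop:cone}(i), the other lower facets of $Q_i$ are facets of $Q_i\cap\{y\leq\eta\}$, and the claim applies to that polytope. Hence
\begin{equation}\label{eq:boundQ}
|\partial Q_i|-|\partial(\De\times[0,h])|\leq\frac{s_i^d}{d!}-\Vol(\De)+2d\beta .
\end{equation}

Now combine (\ref{eq:c1toric}), (\ref{eq:local}), (\ref{eq:boundP}) and (\ref{eq:boundQ}). By Proposition~\ref{prop:cone}(ii) we have $d!\,\Vol(\De)\geq(1-d/k)M^d$, so
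\begin{align*}
c_1(X)\cdot\al^d&\leq s_1^d+s_2^d-d!\,\Vol(\De)+(6d+1)\,d!\,\beta\\
&\leq s_1^d+s_2^d-\Big(1-\frac{6d^2+2d}{k}\Big)M^d\\
&\leq s_1^d+s_2^d-\frac9{16}M^d .
\end{align*}
The last step uses $k=16d^2$ and $d\geq2$.

Suppose that $s_1=s_2$. Both are then at most $M/2$, by Proposition~\ref{prop:cone}(iv). So $s_1^d+s_2^d\leq M^d/2$, and
$$
c_1(X)\cdot\al^{n-1}\leq-\frac{M^d}{16}<0 .
$$
The total scalar curvature of any K\"ahler metric in the class $\al$ is a positive multiple of this number.

Along any path of K\"ahler metrics joining the two metrics of Proposition~\ref{prop:metrics}, the continuous function $\om\mapsto\int_{C_1}\om-\int_{C_2}\om$ changes sign, and so vanishes somewhere. Since $H>0$ implies positive scalar curvature~\cite{Ber}, this completes the proof of our main result.

\begin{theorem}\label{th:main}
For every $n\geq3$ there is a rational projective manifold $X$ of dimension $n$, with two K\"ahler metrics $\om_1,\om_2$ of positive holomorphic sectional curvature, such that every continuous path of K\"ahler metrics on $X$ from $\om_1$ to $\om_2$ contains a metric of negative total scalar curvature. In particular, the following spaces are nonempty and disconnected:
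\begin{description}
\item[(i)] the space of K\"ahler metrics on $X$ with positive holomorphic sectional curvature;
\item[(ii)] the space of K\"ahler metrics on $X$ with positive scalar curvature;
\item[(iii)] the images of these two spaces in the K\"ahler cone, and the set of K\"ahler classes $\al$ with $c_1(X)\cdot\al^{n-1}>0$.
\end{description}
\end{theorem}

\begin{remark}
{\rm The dimension in the first assertion of Theorem~\ref{th:main} is optimal. On a curve the total scalar curvature does not depend on the metric, and on a surface it is linear in the K\"ahler class. In either case it stays positive on the segment joining two metrics with $H>0$. Our argument does not decide whether the metrics with $H>0$ can form a disconnected space on a surface, or within a single K\"ahler class.}
\end{remark}

\end{document}
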